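\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\blog}{\mathop{\overline{\log}}}

\title{Aggregation of Causal Filters in Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arbitrary real sequence is observed in Gaussian noise of variance $\sigma^2$, and each term must be estimated from the observations received so far, including the current one. We determine the price of competing with the best of $M$ arbitrary filters over $n$ steps. When $n/\log M$ exceeds a constant, the minimax regret in cumulative squared error has order
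$$
\sigma^2\,\log M\;\log\Big(\frac n{\log M}\Big)\Big(\log\log\frac n{\log M}\Big)^2 .
$$
The upper bound is a sharp oracle inequality that holds in expectation and with high probability. It requires no bound on the signal and no regularity or memory constraint on the filters. The lower bound holds already for memoryless filters. Both rest on an optimal comparison between the scores and the Hellinger distance of two arbitrary Gaussian mixtures. As an application, we obtain an optimal bound on the cost of mismatched filtering in discrete time in terms of relative entropy.
\end{abstract}

\section{Introduction}

In the Gaussian filtering model, one observes
\begin{equation}\label{eq:model}
Y_t=x_t+\sigma Z_t,\qquad t=1,2,\dots,
\end{equation}
where the $Z_t$ are independent standard Gaussian variables, $\sigma>0$ is known and the real signal $(x_t)$ is unknown. A \emph{filter} is a sequence $f=(f_t)$ of Borel maps $f_t:\R^t\to\R$. Its loss is
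$$
L_n(f)=\sum_{t=1}^n\big(f_t(Y_1,\dots,Y_t)-x_t\big)^2 .
$$
Kalman filters, hidden Markov filters, running medians and recurrent networks are all of this form, and each works well on some signals only. The problem of \emph{universal filtering} is to combine given filters $f^1,\dots,f^M$ into one filter $g$ whose regret $L_n(g)-\min_jL_n(f^j)$ is small for every signal.

Three neighboring problems have a price of order $\log M$, whatever the horizon. This is so for the prediction of a bounded sequence with expert advice \cite{Vov90}, and for the noncausal aggregation of affine estimators \cite{DS12,Bel18}. It is also so for Bayes filters in continuous time, where the cost of using the wrong signal law is $2\sigma^2$ times a relative entropy \cite{Wei10,NW14}.

Less is known about filtering in discrete time. Weissman, Ordentlich, Weinberger, Somekh-Baruch and Merhav \cite{WOW07} treat arbitrary filters on finite alphabets. Their reduction to prediction, through unbiased estimates of the loss, gives a regret of order $\sqrt{n\log M}$. For real signals and squared error, Moon and Weissman \cite{MW09} obtain a regret logarithmic in $n$, but against linear filters of fixed length and for bounded signals. To our knowledge, the optimal regret against general filters in \eqref{eq:model} has remained open, even for $M=2$. The obstacle is that $f_t$ sees the noise $Z_t$. The unbiased estimate of its loss therefore involves the derivative of $f_t$ in $Y_t$, which need not exist and is not controlled by the loss.

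We solve this problem up to numerical constants. Put $\blog u=\max(\log u,1)$ and
$$
\psi(u)=\blog u\,\big(\blog\blog u\big)^2 .
$$
For $M\ge2$ with $\log M\le n$, we construct a filter $g$ such that, for every signal, with probability at least $1-\delta$,
\begin{equation}\label{eq:intro}
L_n(g)\le\min_{1\le j\le M}L_n(f^j)+C\sigma^2\,\psi\Big(\frac n{\log M}\Big)\log\frac M\delta .
\end{equation}
We also prove that the regret $\sigma^2\psi(n/\log M)\log M$ cannot be improved. In particular, two filters cost $\sigma^2\log n\,(\log\log n)^2$.

Section~\ref{sec:main} contains the procedure, the two bounds and the inequality for Gaussian mixtures that explains the factor $\psi$. Section~\ref{sec:app} gives applications to switching filters and to mismatched filtering. The main proofs are in the appendices.

\medskip
\noindent{\sc Notation.} We write $[M]=\{1,\dots,M\}$, $Y^t=(Y_1,\dots,Y_t)$, and $\Lambda_M$ for the simplex of probability vectors in $\R^M$. The standard Gaussian density is $\phi$. For a probability measure $\mu$ on $\R$, the \emph{score} of $p=\mu*\phi$ is $s_\mu=p'/p$. Under $\E_\mu$, we have $Y=X+Z$ with independent $X\sim\mu$ and $Z\sim\mathcal N(0,1)$, and $\E_\mu[\,\cdot\mid y]$ means conditioning on $Y=y$. Thus
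$$
s_\mu(y)=-\E_\mu[Z\mid y],\qquad \E_\mu[X\mid y]=y+s_\mu(y).
$$
We set $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$ and write $\KL$ for relative entropy. The letters $c,C$ denote positive numerical constants whose values may vary.

\section{Aggregation of filters}\label{sec:main}

In the upper bound, the signal may react to the past. We assume only that, for some filtration $(\cF_t)$, the variable $x_t$ is $\cF_{t-1}$-measurable, while $Z_t$ is $\cF_t$-measurable and independent of $\cF_{t-1}$. This covers deterministic sequences, processes independent of the noise, and systems with feedback.

\subsection{A sharp oracle inequality}

We describe the procedure for $\sigma=1$. The general case follows by rescaling. Fix a prior $\pi\in\Lambda_M$ with positive entries and a parameter $N\ge1$, and set
\begin{equation}\label{eq:param}
\ell=4\log(4N),\qquad \lambda=C_0\,\ell(\log\ell)^2,
\end{equation}
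where $C_0$ is a large numerical constant. Note that $\lambda\le C\psi(N)$. Let $\cC$ be the set of pairs of Borel functions $g:\R\to\R$ and $v:\R\to\Lambda_M$ with $|g(y)-y|\le2\sqrt\ell$.

The procedure maintains weights, starting from $w_0=\pi$. At time $t$, write $w=w_{t-1}$ and $f_j(y)=f^j_t(Y^{t-1},y)$. Before observing $Y_t$, choose $(g,v)\in\cC$ such that, for all $x\in\R$ and $j\in[M]$,
\begin{equation}\label{eq:step}
G_{x,j}(g,v):=\int\exp\Big\{\frac{(g(y)-x)^2-(f_j(y)-x)^2}{\lambda}\Big\}\sqrt{\frac{w_j}{v_j(y)}}\;\phi(y-x)\,dy\le1+\frac1N .
\end{equation}
Then output $g(Y_t)$ and set $w_t=v(Y_t)$. The constraints \eqref{eq:step} are convex, and Lemma~\ref{lem:step} shows that they can always be met. Call the resulting filter $\hat f$.

\begin{theorem}\label{th:upper}
Let $f^1,\dots,f^M$ be arbitrary filters. For every signal and every $\delta\in(0,1)$, with probability at least $1-\delta$, simultaneously for all $n\ge1$,
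\begin{equation}\label{eq:dev}
L_n(\hat f)\le\min_{j\in[M]}\Big\{L_n(f^j)+\frac32\lambda\sigma^2\log\frac1{\pi_j}\Big\}+\lambda\sigma^2\Big(\frac nN+\log\frac1\delta\Big).
\end{equation}
Moreover, for every $n$,
\begin{equation}\label{eq:exp}
\E L_n(\hat f)\le\E\min_{j\in[M]}\Big\{L_n(f^j)+\frac32\lambda\sigma^2\log\frac1{\pi_j}\Big\}+\lambda\sigma^2\frac nN .
\end{equation}
\end{theorem}

The uniform prior and $N=n/\log M$ give \eqref{eq:intro}. The leading constant is one, and the benchmark is the filter with the smallest \emph{realized} loss, although no loss is ever observed.

Two ideas in the construction come from earlier work. Choosing the decision and the weight update jointly, and analyzing the choice by minimax duality, is the method of exploration by optimization \cite{LS20,LG21}. An exponential form of it, related to the Hellinger distance, appears in \cite{FRSS22}. Absorbing the noise into a negative quadratic term inside an exponential moment is the device behind deviation bounds for aggregation, as in \cite{DRXZ14}. Each step \eqref{eq:step} is a convex problem over functions of one variable, and we make no claim about its running time.

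\subsection{The optimal rate}

Define the minimax regret by
$$
R(n,M)=\sup_{f^1,\dots,f^M}\ \inf_g\ \sup_{x}\Big\{\E_xL_n(g)-\min_{j\in[M]}\E_xL_n(f^j)\Big\},
$$
where $g$ ranges over filters and $x$ over the deterministic signals for which the minimum is finite.

\begin{theorem}\label{th:rate}
Let $n\ge1$, $M\ge2$ and $m=\min(\log M,n)$. Then
$$
c\,\sigma^2m\,\psi(n/m)\le R(n,M)\le C\sigma^2m\,\psi(n/m).
$$
The lower bound holds for filters such that $f^j_t$ depends on $Y_t$ alone, and it remains true if $g$ may use all of $Y^n$ at every step.
\end{theorem}

Thus, in the worst case, neither the memory of the filters nor the causality of the aggregate affects the order of the regret.

\subsection{Scores of Gaussian mixtures}

For $p=\mu*\phi$ and $q=\nu*\phi$, let
$$
I(p,q)=\int\sqrt{pq}\,(s_\mu-s_\nu)^2 .
$$
This measures the disagreement between two Bayes rules, whereas $h^2(p,q)$ measures how fast the two priors can be told apart. The factor $\psi$ is the largest possible ratio of the two.

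\begin{theorem}\label{th:score}
\begin{itemize}
\item[(i)] For all probability measures $\mu,\nu$ on $\R$ and all $\ell\ge4$,
\begin{equation}\label{eq:score}
I(p,q)\le C_1\,\ell(\log\ell)^2\big(h^2(p,q)+e^{-\ell/4}\big),
\end{equation}
where $C_1$ is a numerical constant. In particular, $I(p,q)\le Ch^2\psi(1/h^2)$ when $h=h(p,q)>0$.
\item[(ii)] For every $N\ge1$, there are $\mu,\nu$ with finite second moments such that
$$
h^2(p,q)\le\frac1{4N},\qquad \int\min(p,q)\,(s_\mu-s_\nu)^2\ge c\,\frac{\psi(N)}N .
$$
\end{itemize}
\end{theorem}

Inequalities of this kind are central to empirical Bayes theory. Jiang and Zhang \cite{JZ09} bound the regret of a regularized Bayes rule by $h^2$ times the cube of a logarithm. Chen and Wu \cite{CW26} use weighted polynomial inequalities to obtain sharper bounds under support or tail conditions on the priors. Theorem~\ref{th:score} has no such condition. Its iterated logarithm has the same origin as the logarithm in the Markov--Bernstein inequality for the weight $e^{-|x|}$ \cite{NT86}: between two distant atoms of the prior, $1/p$ looks like that weight.

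\section{Applications}\label{sec:app}

\subsection{Switching between filters}

For $\mathbf j=(j_1,\dots,j_n)\in[M]^n$, let $f^{\mathbf j}$ be the filter that follows $f^{j_t}$ at time $t$. Let $k(\mathbf j)$ be its number of switches. Draw $k$ uniformly from $\{0,\dots,n-1\}$ and then a sequence with $k$ switches uniformly. This prior gives $\mathbf j$ a mass of at least $(nM)^{-k(\mathbf j)-1}$. Theorem~\ref{th:upper} with $N=n$ yields the following.

\begin{corollary}
For any $n$ and any $M\ge2$ filters, there is a filter $g$ such that, for every signal, with probability at least $1-\delta$,
$$
L_n(g)\le\min_{\mathbf j\in[M]^n}\Big\{L_n(f^{\mathbf j})+C\sigma^2\psi(n)\Big[(k(\mathbf j)+1)\log(nM)+\log\frac1\delta\Big]\Big\}.
$$
\end{corollary}

\subsection{Mismatched filtering}

Suppose now that $(x_1,\dots,x_n)$ has law $P$ and is independent of the noise. Let $P_Y$ be the law of $Y^n$ and let $f^P_t=\E_P[x_t\mid Y^t]$ be the optimal filter. Given another law $Q$ and $N\ge1$, let $\bar f^Q_t$ be the point nearest to $f^Q_t$ in the interval with center $Y_t$ and radius $4\sigma(\blog N)^{1/2}$. This explicit filter satisfies a discrete-time counterpart of the identity of \cite{Wei10}.

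\begin{theorem}\label{th:mis}
For all laws $P,Q$ on $\R^n$ and all $N\ge1$,
$$
\E_PL_n(\bar f^Q)-\E_PL_n(f^P)\le C\sigma^2\psi(N)\Big(\KL(P_Y\|Q_Y)+\frac nN\Big).
$$
Conversely, for every $k\in[n]$ there is a law $Q$ with the following property. For every filter $g$, some $P$ with $\KL(P_Y\|Q_Y)\le k$ has
$$
\E_PL_n(g)-\E_PL_n(f^P)\ge c\,\sigma^2k\,\psi(n/k).
$$
\end{theorem}

The two bounds match for $N=n/k$. In this way, every redundancy bound for a mixture of signal laws becomes a filtering bound. The next example needs no mixing condition and no separation between states.

\begin{corollary}
Given $n\ge2$, $K\ge1$ and $B>0$, there is one filter $g$ such that
$$
\E_PL_n(g)-\E_PL_n(f^P)\le C\sigma^2\psi(n)\big\{K^2\log n+K\log(2+B/\sigma)\big\}
$$
whenever $x_t=\theta_{S_t}$, where $\theta\in[-B,B]^K$ and $(S_t)$ is a homogeneous Markov chain on $[K]$.
\end{corollary}

\begin{proof}
Under $Q$, draw the $K$ levels independently and uniformly from a grid of mesh $\sigma/\sqrt n$ in $[-B,B]$. Draw the initial state and the rows of the transition matrix uniformly. Mixing uniformly over a row loses at most a factor $\binom{n+K-2}{K-1}\le n^{K-1}$ in the probability of any path. Now round $\theta$ to the grid and apply the chain rule to the levels, the path and the observations. By data processing,
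$$
\KL(P_Y\|Q_Y)\le K\log(2+2B\sqrt n/\sigma)+\log K+K(K-1)\log n+\tfrac12 .
$$
Apply Theorem~\ref{th:mis} with $N=n$.
\end{proof}

\appendix

\section{Proofs of the main theorems}

We take $\sigma=1$ in all the appendices. For $\ell\ge4$ and a prior $\mu$, define
\begin{equation}\label{eq:good}
\Psi_\mu(y)=\E_\mu[e^{Z^2/4}\mid y],\qquad \Gamma_\mu=\{y:\Psi_\mu(y)\le e^\ell\}.
\end{equation}
Lemma~\ref{lem:good} collects the elementary properties of these sets. Theorem~\ref{th:score} is proved independently in Appendix~\ref{app:score}. We start with the feasibility of one step.

\begin{lemma}\label{lem:step}
Let $\ell,\lambda$ be as in \eqref{eq:param}, with $C_0=\max(192,8C_1)$. For every $w\in\Lambda_M$ with positive entries and all Borel functions $f_1,\dots,f_M$, some $(g,v)\in\cC$ satisfies \eqref{eq:step} for all $x$ and $j$.
\end{lemma}

\begin{proof}
\emph{Step 1: two priors.} Let $\mu,\nu$ be priors, $p=\mu*\phi$ and $q=\nu*\phi$. Let $g(y)=y+\bar s_\nu(y)$, where the bar denotes clipping to $[-2\sqrt\ell,2\sqrt\ell]$. For a Borel function $f$, put $D=(g(Y)-X)^2-(f(Y)-X)^2$. We claim that
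\begin{equation}\label{eq:pair}
\int\sqrt{pq}\;\E_\mu[e^{D/\lambda}\mid y]\,dy\le1+\frac1N .
\end{equation}

First let $y\in\Gamma:=\Gamma_\mu\cap\Gamma_\nu$. By Lemma~\ref{lem:good}(ii), no clipping occurs, and $d=s_\mu(y)-s_\nu(y)$ satisfies $d^2\le16\ell$. With $a=f(y)-g(y)$, we have
$$
D=2a\big(X-\E_\mu[X\mid y]\big)+2ad-a^2 .
$$
The same lemma and $\lambda\ge192\ell$ give
$$
\E_\mu[e^{D/\lambda}\mid y]\le\exp\Big\{\frac{96\ell a^2}{\lambda^2}+\frac{2ad-a^2}\lambda\Big\}
\le\exp\Big\{\frac{2ad-a^2/2}\lambda\Big\}\le e^{2d^2/\lambda}\le1+\frac{4d^2}\lambda .
$$
The function $f$ has disappeared from the bound, which is why the filters need no regularity.

For $y\notin\Gamma$, use $D\le(g(Y)-X)^2\le8\ell+2Z^2$. By Jensen's inequality, $\E_\mu[e^{D/\lambda}\mid y]\le e^{1/4}\Psi_\mu(y)^{1/4}$. Since $\int p\Psi_\mu=\sqrt2$, Lemma~\ref{lem:good}(iv) bounds the contribution of $\Gamma^c$ by $3e^{-\ell/4}$.

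Finally, $\int\sqrt{pq}=1-h^2(p,q)/2$. By \eqref{eq:score}, the left side of \eqref{eq:pair} is therefore at most
$$
1-\frac{h^2(p,q)}2+\frac4\lambda I(p,q)+3e^{-\ell/4}\le1+4e^{-\ell/4}=1+\frac1N .
$$

\emph{Step 2: averages of the constraints.} Let $A\subset\R$ be finite, and let $\rho$ be a law for $(X,J)$ with full support on $A\times[M]$. Write $\rho_j=\PP(J=j)$. Let $\mu_j$ be the law of $X$ given $J=j$, and let $\nu$ be the law of $X$. Put $p_j=\mu_j*\phi$ and $q=\nu*\phi$, and choose
$$
g(y)=y+\bar s_\nu(y),\qquad v_j=\rho_jp_j/q .
$$
Then $(g,v)\in\cC$. Define $D_j$ as in Step 1 with $f=f_j$. By \eqref{eq:pair} and $\sum_j\sqrt{\rho_jw_j}\le1$,
\begin{equation}\label{eq:avg}
\sum_{x,j}\rho(x,j)G_{x,j}(g,v)=\sum_j\sqrt{\rho_jw_j}\int\sqrt{p_jq}\;\E_{\mu_j}[e^{D_j/\lambda}\mid y]\,dy\le1+\frac1N .
\end{equation}

\emph{Step 3: duality.} View $\cC$ as a subset of $L^2(\phi)^{M+1}$. It is closed, bounded and convex, hence weakly compact. The integrand in \eqref{eq:step} is the exponential of a convex function of $(g(y),v_j(y))$, with value $+\infty$ at $v_j(y)=0$. Thus $G_{x,j}:\cC\to[0,\infty]$ is convex. It is lower semicontinuous by Fatou's lemma, so its sublevel sets are weakly closed. By compactness, it suffices to show that for each finite $A$ and each $b>1+1/N$, some point of $\cC$ has $G_{x,j}\le b$ on $A\times[M]$.

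Suppose not. Consider the vectors of $\R^{A\times[M]}$ that dominate $(G_{x,j}(g,v))_{x,j}$ for some $(g,v)\in\cC$. They form a convex set, which is nonempty by Step 2 and disjoint from $(-\infty,b]^{A\times[M]}$. Separation gives a probability vector $\rho^*$ such that $\sum\rho^*G(g,v)\ge b$ whenever all these $G_{x,j}(g,v)$ are finite. Apply Step 2 to $\rho=(1-\epsilon)\rho^*+\epsilon\cdot\mathrm{uniform}$. The resulting pair has finite values, and $(1-\epsilon)\sum\rho^*G\le1+1/N$ by \eqref{eq:avg}. This is a contradiction for small $\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}

We first check that the choices can be made measurably. By Fatou's lemma, it suffices to impose \eqref{eq:step} for rational $x$. The feasible pairs $(y^{t-1},(g,v))$ thus form a Borel subset of $\R^{t-1}\times\cC$, with $\cC$ in its norm topology, and all sections are nonempty. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec95}, a Borel subset of a product of Polish spaces with nonempty sections has a universally measurable selection. After a change on a Lebesgue null set, we may take $g,v$ jointly Borel in $(y^{t-1},y)$, with $v$ positive. Such changes are harmless, because the law of $Y^t$ is absolutely continuous.

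Now put
$$
U_{n,j}=\exp\Big\{\frac{L_n(\hat f)-L_n(f^j)}\lambda-\frac nN\Big\}\sqrt{\frac{\pi_j}{w_{n,j}}}\,,\qquad U_n=\sum_j\pi_jU_{n,j}.
$$
Given $\cF_{t-1}$, the observation $Y_t$ has density $\phi(\cdot-x_t)$. By \eqref{eq:step} at $x=x_t$,
$$
\E[U_{t,j}\mid\cF_{t-1}]\le U_{t-1,j}\,e^{-1/N}(1+1/N)\le U_{t-1,j}.
$$
Hence $(U_n)$ is a nonnegative supermartingale with $U_0=1$. Since $w_{n,j}\le1$,
$$
\max_j\Big\{L_n(\hat f)-L_n(f^j)-\frac32\lambda\log\frac1{\pi_j}\Big\}\le\lambda\Big(\frac nN+\log U_n\Big).
$$
The maximal inequality $\PP(\sup_nU_n\ge1/\delta)\le\delta$ gives \eqref{eq:dev}, and Jensen's inequality gives \eqref{eq:exp}. \qed

\subsection{Proof of Theorem~\ref{th:rate}}

If $\log M\le n$, the upper bound is \eqref{eq:exp} with uniform $\pi$ and $N=n/\log M$. Otherwise, use $g_t=Y_t$, whose risk is $n$.

For the lower bound, fix $k\in[n]$ and let $N=\lfloor n/k\rfloor$. Let $\mu_+,\mu_-$ be the priors of Theorem~\ref{th:score}(ii), with mixture densities $p_\pm$ and scores $s_\pm$. Divide the first $kN$ times into $k$ blocks of length $N$. For $\tau\in\{+,-\}^k$, let $P^\tau$ be the law under which the $x_t$ are independent, with law $\mu_{\tau_i}$ in block $i$, and $x_t=0$ after time $kN$. Its Bayes filter $f^\tau$ equals $Y_t+s_{\tau_i}(Y_t)$ in block $i$ and zero after time $kN$.

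Draw $\tau$ uniformly and $x$ from $P^\tau$. Since $f^\tau_t=\E[x_t\mid Y^n,\tau]$, any estimator $g(Y^n)$ satisfies
$$
\E L_n(g)-\E L_n(f^\tau)=\sum_{t=1}^n\E(g_t-f^\tau_t)^2 .
$$
Fix $t$ in block $i$. The other blocks are independent of this block and of $\tau_i$. Average over the two values of $\tau_i$ and use $(g-a)^2+(g-b)^2\ge(a-b)^2/2$. This gives
$$
\E(g_t-f^\tau_t)^2\ge\frac14\int\min(p_+,p_-)(s_+-s_-)^2\cdot\int\min\big(p_+^{\otimes(N-1)},p_-^{\otimes(N-1)}\big).
$$
Total variation is at most $h$, and $h^2$ is subadditive over products. The last integral is therefore at least $1-\sqrt{Nh^2(p_+,p_-)}\ge1/2$. Summing over $t\le kN$, we obtain
\begin{equation}\label{eq:bayeslower}
\E L_n(g)-\E L_n(f^\tau)\ge c\,k\,\psi(n/k).
\end{equation}
The left side is at most $\sup_x\{\E_xL_n(g)-\min_\tau\E_xL_n(f^\tau)\}$. Take $k=\min(\lfloor\log_2M\rfloor,n)$, which is within a constant factor of $m$, and repeat filters if $2^k<M$. \qed

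\subsection{Proof of Theorem~\ref{th:mis}}

Take $\ell=4\blog N$, so that the clipping radius is $2\sqrt\ell$. Let $\mu,\nu$ be the conditional laws of $x_t$ given $Y^{t-1}$ under $P,Q$. Then $p=\mu*\phi$ and $q=\nu*\phi$ are the conditional densities of $Y_t$. The conditional excess risk at time $t$ is $\int p(s_\mu-\bar s_\nu)^2$.

On $\Gamma_\mu$, we have $|s_\mu-\bar s_\nu|\le\min(|s_\mu-s_\nu|,4\sqrt\ell)$. Moreover, $p\le2\sqrt{pq}$ where $p\le4q$, and $p\le4(\sqrt p-\sqrt q)^2$ elsewhere. Hence
$$
\int p(s_\mu-\bar s_\nu)^2\le2I(p,q)+64\ell\,h^2(p,q)+\int_{\Gamma_\mu^c}p\,(2s_\mu^2+8\ell).
$$
The last term is at most $C\ell e^{-\ell/2}$, by Lemma~\ref{lem:good}(i), the Cauchy--Schwarz inequality and $\int ps_\mu^4\le\E Z^4$. By \eqref{eq:score} and $h^2\le\KL$, the right side is at most $C\psi(N)(\KL(p\|q)+1/N)$. Take expectations, sum over $t$ and use the chain rule.

For the converse, let $Q=2^{-k}\sum_\tau P^\tau$. Then $\KL(P^\tau_Y\|Q_Y)\le k\log2$ for every $\tau$, and \eqref{eq:bayeslower} applies. \qed

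\section{Proof of Theorem~\ref{th:score}}\label{app:score}

\subsection{The upper bound}

Put $m=(p+q)/2$, $\Delta=(p-q)/2$, $F=\Delta^2/m$ and $\Gamma=\Gamma_\mu\cap\Gamma_\nu$. Since $(\sqrt p+\sqrt q)^2\le4m$, we have $\int F\le h^2(p,q)$.

\emph{Step 1: reduction to $\Delta'$.} By Jensen's inequality, $\int ps_\mu^8$ and $\int qs_\nu^8$ are at most $\E Z^8$. By Lemma~\ref{lem:good}(iv), the set $\Gamma^c$ thus contributes at most $Ce^{-\ell/4}$ to $I(p,q)$.

On $\Gamma$, both scores are bounded by $2\sqrt\ell$. Where $|\Delta|>m/2$, the integrand of $I(p,q)$ is at most $16\ell m\le64\ell F$. Elsewhere $p\ge m/2$, and the identity
\begin{equation}\label{eq:identity}
p\,(s_\mu-s_\nu)=2(\Delta'-\Delta s_\nu)
\end{equation}
bounds the integrand by $32\Delta'^2/m+128\ell F$. It therefore suffices to prove
\begin{equation}\label{eq:bern}
\int_\Gamma\frac{\Delta'^2}m\le C\ell(\log\ell)^2\Big(\int F+e^{-\ell}\Big).
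\end{equation}

\emph{Step 2: a bound near the real axis.} We use a weighted form of the classical two-constants argument. The function $\Delta$ is entire. Since $|\phi(u+iv)|=e^{v^2/2}\phi(u)$, it satisfies
\begin{equation}\label{eq:entire}
|\Delta(u+iv)|\le e^{v^2/2}m(u),\qquad u,v\in\R.
\end{equation}
By Lemma~\ref{lem:good}(iii),
\begin{equation}\label{eq:growth}
m(y+u)\le e^{\gamma(u)}m(y)\quad\text{for }y\in\Gamma,\ u\in\R,\qquad\text{where }\gamma(u)=2\sqrt\ell\,|u|+u^2/2 .
\end{equation}

Set $H=\sqrt\ell$ and $r=1/(\sqrt\ell\log\ell)$. Fix $\zeta$ with $|\zeta|=r$ and $\operatorname{Im}\zeta>0$. Run a planar Brownian motion from $\zeta$ until it leaves the strip $\{0<\operatorname{Im}z<H\}$. Let $\xi$ be the exit point, let $V=\operatorname{Re}\xi$, and let $T$ be the event of leaving through the top. Lemma~\ref{lem:bm} gives
\begin{equation}\label{eq:exit}
\PP(T)\le1/\ell,\qquad \E\gamma(V)\le C .
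\end{equation}

Fix $y\in\Gamma$ and put $S=F(y+V)/m(y)+e^{-\ell}$. By \eqref{eq:entire} and \eqref{eq:growth},
$$
\frac{|\Delta(y+\xi)|^2}{m(y)^2}\le
\begin{cases}
S\,e^{\gamma(V)}&\text{on }T^c,\\
e^{\ell+2\gamma(V)}\le S\,e^{2\ell+2\gamma(V)}&\text{on }T.
\end{cases}
$$
The function $\log|\Delta|$ is subharmonic and bounded above on the strip. Using \eqref{eq:exit} and Jensen's inequality, we get
$$
\log\frac{|\Delta(y+\zeta)|^2}{m(y)^2}\le\E\log S+2\E\gamma(V)+2\ell\,\PP(T)\le\log\E S+C .
$$
In other words,
$$
\frac{|\Delta(y+\zeta)|^2}{m(y)}\le C\big(\E F(y+V)+e^{-\ell}m(y)\big).
$$
The law of $V$ does not depend on $y$, so integration yields
\begin{equation}\label{eq:shift}
\int_\Gamma\frac{|\Delta(y+\zeta)|^2}{m(y)}\,dy\le C\Big(\int F+e^{-\ell}\Big).
\end{equation}
By conjugation, \eqref{eq:shift} also holds when $\operatorname{Im}\zeta<0$.

\emph{Step 3: conclusion.} By Cauchy's formula, $\Delta'(y)^2$ is at most $r^{-2}$ times the average of $|\Delta(y+\zeta)|^2$ over the circle $|\zeta|=r$. Together with \eqref{eq:shift}, this proves \eqref{eq:bern} and hence \eqref{eq:score}. For the last assertion of (i), take $\ell=4\blog(1/h^2)$. \qed

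\subsection{The lower bound}

If $N$ is bounded by a numerical constant, point masses at $\pm1/(4\sqrt N)$ have the required properties. We may therefore assume that
$$
a=\sqrt{(\log N)/20},\qquad \omega=\tfrac12\log a
$$
are large. We hide an oscillation of frequency $a\omega$ between two distant atoms.

\emph{Step 1: an oscillating polynomial.} The probability density $W(x)=1/(2\cosh(\pi x/2))$ satisfies $\int e^{sx}W(x)\,dx=1/\cos s$ for $|\operatorname{Re}s|<\pi/2$. The classical Meixner--Pollaczek polynomials $P_k$ are defined by
$$
\Phi(t,x)=\frac{e^{x\arctan t}}{\sqrt{1+t^2}}=\sum_{k\ge0}P_k(x)t^k,\qquad|t|<1 .
$$
They are orthonormal in $L^2(W)$, because $\int\Phi(s,x)\Phi(t,x)W(x)\,dx=1/(1-st)$ for small $s,t$. The polynomial $P_k$ has the parity of $k$. Differentiating $\Phi$ in $x$ gives
$$
P_k'=P_{k-1}-\tfrac13P_{k-3}+\tfrac15P_{k-5}-\cdots,
$$
so $\|P_k'\|_{L^2(W)}\le2$.

Let $\theta=\tanh\omega$. Then $1-\theta\ge1/a$, and taking $t=i\theta$ gives
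$$
e^{i\omega x}=\sqrt{1-\theta^2}\,\sum_{k\ge0}(i\theta)^kP_k(x).
$$
Let $P$ be the imaginary part of this series, truncated to $k<K=\lceil a^2\rceil$. It is an odd polynomial, its coefficients in the basis $(P_k)$ are at most one in absolute value, and
$$
\|P\|_{L^2(W)}\le1,\qquad\|P'-\omega\cos(\omega\,\cdot)\|_{L^2(W)}\le\frac{2\theta^K}{1-\theta}\le2ae^{-a}\le1 .
$$
As $W$ is bounded below on $[-1,1]$,
\begin{equation}\label{eq:poly}
\int_{-1}^1P^2\le C,\qquad\int_{-1}^1P'^2\ge c\,\omega^2 .
\end{equation}

\emph{Step 2: deconvolution.} Put $b=\pi a/2$ and define $\epsilon>0$ and $\Delta$ by
\begin{equation}\label{eq:eps}
\frac{2\sqrt{2\pi}\,e^{b^2/2}}a\,\epsilon^2=\frac1{16N},\qquad\Delta(y)=\epsilon P(ay)e^{-y^2/4}.
\end{equation}
In particular, $\epsilon\le N^{-1/2}=e^{-10a^2}$. For complex $s$, a Gaussian integral shows that
$$
e^{sy-y^2/4}=(\kappa_s*\phi)(y),\qquad\kappa_s(x)=\sqrt2\,e^{-x^2/2+2sx-s^2},\qquad\|\kappa_s\|_1\le4e^{3|s|^2}.
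$$
Express $P_k(ay)$ by Cauchy's formula for $\Phi(\cdot,ay)$ on the circle $|t|=1/2$. On this circle, $|\arctan t|\le1$ and $|1+t^2|^{-1/2}\le2$. Taking real parts, we find that $P_k(ay)e^{-y^2/4}$ is the convolution of $\phi$ with a real function that has Gaussian tails and $L^1$ norm at most $8\cdot2^ke^{3a^2}$. Summing over $k<K$ gives $\Delta=\kappa*\phi$ with
$$
\eta:=\|\kappa\|_1\le8\epsilon\,2^Ke^{3a^2}\le e^{-5a^2}.
$$
Also, $\int\kappa=\int\Delta=0$, since $P$ is odd.

\emph{Step 3: the priors.} Let $\mu_0$ be the uniform law on $\{-b,b\}$, and define the probability measures
$$
\mu=(1-\eta)\mu_0+(|\kappa|+\kappa)\,dx,\qquad\nu=(1-\eta)\mu_0+(|\kappa|-\kappa)\,dx .
$$
They have finite second moments. Their mixtures satisfy $p-q=2\Delta$ and $p+q\ge m_0$, where
$$
m_0(y)=(\mu_0*\phi)(y)=e^{-b^2/2}\phi(y)\cosh(by)=\frac{e^{-b^2/2}\phi(y)}{2W(ay)} .
$$
By \eqref{eq:eps},
$$
h^2(p,q)\le\int\frac{(p-q)^2}{p+q}\le4\int\frac{\Delta^2}{m_0}=\frac{\|P\|^2_{L^2(W)}}{4N}\le\frac1{4N}.
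$$

On the interval $|y|\le1/a$, the density $m_0$ is within constant factors of $e^{-b^2/2}$, and $|m_0'|\le Cam_0$. The functions $(|\kappa|\pm\kappa)*\phi$ and their derivatives are bounded by $\eta\le e^{-b^2/2}$. Hence, on this interval, $p$ and $q$ are within constant factors of $e^{-b^2/2}$, and $|s_\nu|\le Ca$. Identity \eqref{eq:identity} reads
$$
p\,(s_\mu-s_\nu)=2\epsilon e^{-y^2/4}\Big\{aP'(ay)-\big(y/2+s_\nu(y)\big)P(ay)\Big\}.
$$
Integrate over $|y|\le1/a$ only, and use \eqref{eq:poly} and \eqref{eq:eps}:
$$
\int\min(p,q)(s_\mu-s_\nu)^2\ge c\,\epsilon^2e^{b^2/2}a\Big(\frac12\int_{-1}^1P'^2-C\int_{-1}^1P^2\Big)\ge c\,\frac{a^2\omega^2}N .
$$
Finally, $a^2\omega^2\ge c\,\psi(N)$. \qed

\section{Technical lemmas}

\begin{lemma}\label{lem:good}
Let $\ell\ge4$, $p=\mu*\phi$ and $q=\nu*\phi$, and let $\Gamma_\mu,\Gamma_\nu$ be as in \eqref{eq:good}.
\begin{itemize}
\item[(i)] $\int_{\Gamma_\mu^c}p\le\sqrt2\,e^{-\ell}$.
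\item[(ii)] For $y\in\Gamma_\mu$, we have $|s_\mu(y)|\le2\sqrt\ell$ and, for all $t\in\R$,
$$\E_\mu\big[e^{t(X-\E_\mu[X\mid y])}\mid y\big]\le e^{24\ell t^2}.$$
\item[(iii)] For $y\in\Gamma_\mu$ and $u\in\R$, we have $p(y+u)\le p(y)\exp(2\sqrt\ell\,|u|+u^2/2)$.
\item[(iv)] For every measurable $F\ge0$,
$$\int_{(\Gamma_\mu\cap\Gamma_\nu)^c}\sqrt{pq}\,F\le2e^{-\ell/4}\Big(\int pF^4\Big)^{1/4},$$
and the same holds with $q$ on the right.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Markov's inequality, since $\E e^{Z^2/4}=\sqrt2$. In the proofs of (ii) and (iii), expectations are conditional on $Y=y$.

For (ii), Jensen's inequality gives $|\E Z|\le2\sqrt\ell$ and $\E e^{Z^2/(4\ell)}\le e$. Hence $\E Z^{2k}\le e\,k!\,(4\ell)^k$. By symmetrization and $(2k)!\ge2^k(k!)^2$,
$$
\E e^{-t(Z-\E Z)}\le\E\cosh(2tZ)\le1+e\,(e^{8\ell t^2}-1)\le e^{24\ell t^2}.
$$

For (iii), write $p(y+u)/p(y)=e^{-u^2/2}\E e^{-uZ}$. The bound $|uZ|\le u^2+Z^2/4$ gives $\E e^{|uZ|}\le e^{u^2+\ell}$, which suffices when $|u|\ge\sqrt\ell$. When $|u|\le\sqrt\ell$, Jensen's inequality gives
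$$
\E e^{|uZ|}\le\big(\E e^{\sqrt\ell|Z|}\big)^{|u|/\sqrt\ell}\le e^{2\sqrt\ell|u|}.
$$

For (iv), part (i) and the Cauchy--Schwarz inequality bound the integral of $\sqrt{pq}$ over $\Gamma_\mu^c\cup\Gamma_\nu^c$ by $4e^{-\ell/2}$. Also $\int\sqrt{pq}\,F^2\le(\int pF^4)^{1/2}$. One more use of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:bm}
Start a planar Brownian motion at $\zeta$, where $|\zeta|\le r<H$ and $\operatorname{Im}\zeta>0$. Let $V$ be its real part on leaving $\{0<\operatorname{Im}z<H\}$, and let $T$ be the event that it leaves through the top. Then
$$
\PP(T)\le\frac rH,\qquad\E V^2\le r^2+rH,\qquad\E|V|\le r\Big(4+\log\frac Hr\Big).
$$
\end{lemma}

\begin{proof}
Let $v=\operatorname{Im}\zeta$ and $V_0=V-\operatorname{Re}\zeta$. Then $\PP(T)=v/H$, and the mean exit time is $v(H-v)$. Thus $\E V_0=0$ and $\E V_0^2\le rH$, which gives the first two bounds.

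On $T^c$, the exit point is also the exit point from the upper half-plane, whose law is Cauchy with scale $v$. Hence $\PP(|V_0|>u)\le r/u+r/H$. Integrating this bound gives $\E\min(|V_0|,H)\le2r+r\log(H/r)$. Finally, $\E(|V_0|-H)_+\le\E V_0^2/H\le r$ and $|V-V_0|\le r$.
\end{proof}

\end{document}
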